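\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\T{{\mathbb T}}
\newcommand\E{{\mathbb E}}
\newcommand\eps{\varepsilon}
\newcommand\Tr{{\rm Tr}\,}
\newcommand\tr{{\rm tr}\,}
\newcommand\Cov{{\rm Cov}}
\newcommand\hh{{\mathfrak h}}
\newcommand\up{\uparrow}
\newcommand\dn{\downarrow}
\newcommand\ep{e_{\rm p}}
\newcommand\HF{{\rm HF}}

\newtheorem{thm}{THEOREM}
\newtheorem{lem}{LEMMA}
\newtheorem{cor}{COROLLARY}

\begin{document}

\title{\bf Ground state energy and Stoner's criterion for low density
Hubbard models with a degenerate band minimum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the ground state energy of the low density Hubbard model
for a class of bands whose density of states diverges at the lower
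edge. The class contains the face-centered cubic lattice and the square
lattice with frustrating second-neighbor hopping $t'=t/2$. For every
repulsion $U>0$ the energy is asymptotically that of the {\it fully
polarized} Fermi gas, which in these examples is four times the energy
at $U=0$. In the low density limit the ground state has the momentum
distribution of the polarized gas, and its spin is maximal in boxes
containing a diverging number of electrons. More generally,
Hartree--Fock theory gives the leading order of the energy uniformly in
$U$, and Stoner's criterion gives the correct scale for the onset of
polarization. The proof combines a lattice Dyson lemma, following an
idea of Seiringer and Yin, with an approximate Wick theorem for
interacting states.
\end{abstract}

\section{Introduction}

Whether a local repulsion can align the spins in a partly filled band
is one of the oldest questions about the Hubbard model; see
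\cite{L95,Ta} for reviews. According to Stoner \cite{St}, this happens
once the product of the coupling $U$ and the density of states at the
Fermi level is large. Kanamori \cite{K} objected that electrons of
opposite spin can avoid each other at a finite cost in kinetic energy,
so that the effective coupling stays bounded as $U\to\infty$.

On the simple cubic lattice at low density, Kanamori's objection is a
theorem. Giuliani \cite{G} (upper bound) and Seiringer and Yin \cite{SY}
(lower bound) proved that the ground state energy per site equals
\begin{equation}\label{sy}
e_0(\rho_\up,\rho_\dn)+8\pi a\rho_\up\rho_\dn+o(\rho^2)\,,\qquad
8\pi a=\frac U{1+UG_0}\,,
\end{equation}
where $e_0$ is the energy of the ideal gas and $G_0$ is a finite lattice
Green function. The interaction is a lower order correction, and the
spin per particle tends to zero with $\rho$, even for $U=\infty$. The
same holds in the continuum \cite{LSS}, where the next order has
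recently been obtained \cite{GHNS1,GHNS2}; see \cite{HSS} for an upper
bound in two dimensions.

The opposite behavior is expected if the minimum of the band is attained
on a whole curve or surface. This is one form of the ``low density
route'' to ferromagnetism proposed by M\"uller-Hartmann \cite{MH}. The
standard examples are the face-centered cubic (fcc) lattice and the
square lattice with second-neighbor hopping. They have been studied by
variational, $T$-matrix and numerical methods and in dynamical mean
field theory \cite{P,HSG,HUM,U}. The roles of degeneracy and of the
density of states are discussed in the recent work \cite{WP}, and
\cite{NW} applies (\ref{sy}) heuristically to various lattices.

The available theorems on ferromagnetism concern other situations: a
single hole at $U=\infty$ \cite{Na}, flat or nearly flat bands
\cite{M,Ta}, special multi-band metals in singular limits \cite{TT}, or
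the Hartree--Fock approximation \cite{BLS,BLT}. For the two examples
just mentioned, to our knowledge not even the leading order of the
energy at low density was known. The purpose of this paper is to
determine it, together with the local magnetic structure of the ground
state.

\subsection{Model and Main Results}

Let $\Lambda=(\Z/L\Z)^d$. Other Bravais lattices are included by
choosing a basis of primitive vectors. The band $\eps$ is a non-constant
real trigonometric polynomial on $\T^d=(\R/2\pi\Z)^d$, normalized by
$\min\eps=0$. The Hamiltonian is
\begin{equation}\label{ham}
H=T+UD\,,\qquad T=\sum_k\eps(k)\,n_k\,,\qquad
D=\sum_{x\in\Lambda}n_{x\up}n_{x\dn}\,,
\end{equation}
where $n_k$ is the number of electrons, of either spin, with momentum
$k\in(2\pi/L)\Lambda$. We allow $0\leq U\leq\infty$. Let $E_0(N,L)$ be
the lowest energy of $N$ electrons, without restriction on the spin, and
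let $e(\rho,U)$ be the limit of $E_0(N,L)/L^d$ as $L\to\infty$ with
$N/L^d\to\rho$.

The Hartree--Fock energy $E^\HF(N,L)$ is the minimum of
\begin{equation}\label{hf}
{\cal E}(\gamma)=\Tr\eps\gamma+U\sum_{x\in\Lambda}\det\gamma(x)
\end{equation}
over operators $0\leq\gamma\leq1$ on $\ell^2(\Lambda)\otimes\C^2$ with
$\Tr\gamma=N$. Here $\gamma(x)$ is the diagonal $2\times2$ block at the
site $x$. By Lieb's variational principle \cite{L81} this is also the
lowest energy of a Slater determinant, so that $E^\HF\geq E_0$. We write
$e^\HF(\rho,U)$ for its thermodynamic limit.

With $|\cdot|$ the normalized Haar measure on $\T^d$, set
$$
F(E)=\{k\in\T^d:\eps(k)\leq E\}\,,\qquad I(E)=|F(E)|\,.
$$
The Fermi energy $\mu=\mu(\rho)$ of the {\it fully polarized} gas is
defined by $I(\mu)=\rho$, and we abbreviate $F=F(\mu)$. Polarized
electrons do not interact, hence
$$
e(\rho,U)\leq e^\HF(\rho,U)\leq\ep(\rho)\equiv\int_F\eps(k)\,\frac{dk}{(2\pi)^d}\,.
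$$
Finally, for $k_1,k_2,k_3$ independent and uniformly distributed in
$F(E)$, let
\begin{equation}\label{theta}
\theta(E)={\rm Prob}\,\{k_1+k_2-k_3\in F(E)\}\,.
\end{equation}
This is the normalized additive energy of $F(E)$ \cite{TV}. We make two
assumptions on the band as $E\to0$.

\begin{itemize}
\item[(A)] $I(E)\sim cE^\alpha|\ln E|^m$ for some $c>0$, $m\geq0$ and
$0<\alpha<1$.
\item[(B)] $\theta(E)\to0$.
\end{itemize}

Assumption (A) says that the density of states diverges like a power at
the band edge. Assumption (B) says that $F(E)$ is far from being closed
under addition. Both hold if $d\geq2$ and $\eps$ vanishes quadratically
on a curved hypersurface (Section~\ref{sec:ex}). The density of states
at the Fermi level is of order $\rho/\mu$, so Stoner's parameter is
$$
u=U\rho/\mu\,.
$$
By (A), $u\to\infty$ as $\rho\to0$ for every fixed $U>0$.

\begin{thm}\label{thm1}
Assume (A) and (B).
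\begin{itemize}
\item[(a)] As $\rho\to0$, $e^\HF(\rho,U)/e(\rho,U)\to1$ uniformly in
$U\in[0,\infty]$.
\item[(b)] There is a constant $C$, depending only on $\eps$, such that
for small $\rho$ and all $U>0$
\begin{equation}\label{main}
(1-C\zeta)\,\ep(\rho)\leq e(\rho,U)\leq\ep(\rho)\,,
\end{equation}
where
\begin{equation}\label{zeta}
\zeta=\inf_{K\geq1}\left(u^{-1}+K^{\alpha-1}+K^{2\alpha}\theta(K\mu)^{1/6}\right)^{1/4}.
\end{equation}
In particular, $e/\ep\to1$ if $\rho\to0$ and $u\to\infty$.
\item[(c)] If $\rho\to0$ and $u\to0$, then $e/\ep\to2^{-1/\alpha}$, and
the ground state spin per particle tends to zero.
\end{itemize}
\end{thm}

The second theorem describes the ground state for large $u$. We call a
length $\ell=\ell(\rho)\in{\mathbb N}$ {\it admissible} if
$\rho\ell^d\to\infty$ and, for every $\eta>0$,
\begin{equation}\label{adm}
\liminf_{\rho\to0}\ \inf_{|q|\geq\eta/\ell}\ \rho^{-1}\,|F\setminus(F+q)|>0\,.
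\end{equation}
Here $|q|$ is the distance from $q$ to $0$ in $\T^d$. For a cube
$Q\subset\Lambda$, let $N_Q$ and ${\bf S}_Q$ be the particle number and
the total spin in $Q$. Statements about $o(1)$ refer to the limit in
which first $L\to\infty$ and then $\rho\to0$.

\begin{thm}\label{thm2}
Assume (A) and (B), and let $U=U(\rho)$ be such that $u\to\infty$.
\begin{itemize}
\item[(a)] In every ground state of $H$,
$$
\frac1N\sum_k\big|\langle n_k\rangle-1_F(k)\big|=o(1)\,.
$$
\item[(b)] If $\ell$ is admissible, then in every ground state of $H$
$$
\frac1{L^d}\sum_Q\langle N_Q^2\rangle=(\rho\ell^d)^2(1+o(1))\,,\qquad
\frac1{L^d}\sum_Q\langle{\bf S}_Q^2\rangle=\Big(\frac{\rho\ell^d}2\Big)^2(1+o(1))\,,
$$
where the sums run over all cubes of side $\ell$.
\item[(c)] If $h>0$ and $\zeta\mu/h\to0$, then
$\langle S^3_\Lambda\rangle=\frac N2(1-o(1))$ in every $N$-electron
ground state of $H-hS^3_\Lambda$.
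\end{itemize}
\end{thm}

Since ${\bf S}_Q^2\leq\frac12N_Q(\frac12N_Q+1)$, part (b) says that in
most cubes nearly all spins are aligned. Part (c) says that fields
$h\ll\mu$ suffice to polarize the gas almost completely, while the ideal
gas needs $h\approx\mu$.

We now turn to the two standard examples. For the fcc lattice
$\{x\in\Z^3:x_1+x_2+x_3\ {\rm even}\}$, with hopping matrix elements
$t>0$ between nearest and $t/2$ between second neighbors, the band is
\begin{equation}\label{fcc}
\eps(k)=2t\,(\cos k_1+\cos k_2+\cos k_3)^2
\end{equation}
in cubic coordinates. For the square lattice, with matrix elements $-t$
and $t/2$, it is
\begin{equation}\label{sq}
\eps(k)=2t\,(1-\cos k_1)(1-\cos k_2)\,.
\end{equation}

\begin{cor}\label{cor1}
The bands (\ref{fcc}) and (\ref{sq}) satisfy (A), with $\alpha=1/2$, and
(B). For every fixed $U\in(0,\infty]$, as $\rho\to0$,
$$
e(\rho,U)\sim\frac{t\rho^3}{6{\cal N}^2}\quad\mbox{for (\ref{fcc})}\,,\qquad
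e(\rho,U)\sim\frac{\pi^4t\rho^3}{6(\ln\rho)^2}\quad\mbox{for (\ref{sq})}\,,
$$
where ${\cal N}=\pi^{-1}\int_0^\infty J_0(s)^3ds$ and $J_0$ is the
Bessel function. In both cases $e(\rho,U)/e(\rho,0)\to4$. The lengths
$\ell\sim A/\rho$ with any $A>0$ are admissible for (\ref{fcc}), and the
lengths $\ell\sim\rho^{-\beta}$ with $1/2<\beta<1$ are admissible for
(\ref{sq}).
\end{cor}

On the fcc lattice the spins are therefore aligned in boxes containing
of the order of $\rho^{-2}$ electrons. We stress that our results are
asymptotic in $\rho$, as is (\ref{sy}). We do not prove that the total
spin is macroscopic in the thermodynamic limit at fixed $\rho$. A very
slow rotation of the direction of magnetization costs less energy than
our error terms, and excluding it remains an open problem.

Conditions like (A) and (B) are needed. The cubic lattice of \cite{SY}
has $\alpha=3/2$. The nearest-neighbor chain satisfies (A) but not (B),
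and it is not ferromagnetic \cite{LM}.

Our starting point is the main idea of \cite{SY}, which has its roots in
\cite{Dy,LSS}. Schwarz's inequality allows one to give up the kinetic
energy of high momenta in exchange for replacing the on-site interaction
by a soft one, and this requires no rotational symmetry. In
Lemma~\ref{lem1} we carry this out in Fock space, with the ball of low
momenta replaced by the set $F(K\mu)$. The resulting coupling has the
form $U/(1+UG)$, as in (\ref{sy}), but now $G$ depends on the cutoff and
is at most of order $K^{\alpha-1}\rho/\mu$. Because $\alpha<1$, the
effective Stoner parameter can be made large by increasing $K$.

The second step of \cite{SY} evaluates the soft interaction using the
fact that the ground state is close to the free Fermi sea. This is false
here, and we replace it by an approximate Wick theorem. In
Lemma~\ref{lem2} we measure a small number of randomly chosen quadratic
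observables. This hardly changes the averaged state, but it removes most
correlations between different sites. The argument adapts the
``correlation rounding'' of \cite{BRS,RT} and its quantum version
\cite{BH} to overlapping fermionic orbitals. In Lemma~\ref{lem3} we show
that, under (B), small correlations between different sites force Wick's
rule to hold on single sites. We use there that the anticommutator of
two cubic expressions is only quartic, as in \cite{Er,HO,Ch}.

Section~\ref{sec:pre} fixes the notation and treats the examples.
Section~\ref{sec:lem} contains the three lemmas. The theorems are proved
in Sections~\ref{sec:p1} and~\ref{sec:p2}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

Constants $C,c>0$ depend only on $\eps$ unless stated otherwise. We
write $\langle A\rangle_\Psi=\langle\Psi|A|\Psi\rangle$ and
$|A|^2=A^\dagger A$. The trace norm is $\|\cdot\|_1$ and the
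Hilbert--Schmidt norm is $\|\cdot\|_2$.

Let $I_L(E)$ and $\theta_L(E)$ be the analogues of $I(E)$ and
$\theta(E)$ for the discrete momenta $k\in(2\pi/L)\Lambda$. The level
sets of $\eps$ have measure zero, so these converge to $I(E)$ and
$\theta(E)$ as $L\to\infty$.

Fix a cutoff $E>0$. Let $\hh\subset\ell^2(\Lambda)\otimes\C^2$ be the
span of the plane waves with $k\in F(E)$ and both spins, and set
$$
W=I_L(E)\,,\qquad M=WL^d\,.
$$
Thus $\hh$ has complex dimension $2M$. We split $T=T_<+T_>$ according to
whether $k\in F(E)$ or not. Let $c^<_{x\sigma}$ be the part of the
annihilation operator $c_{x\sigma}$ with momenta in $F(E)$, and let
$$
D_<=\sum_x|c^<_{x\dn}c^<_{x\up}|^2\,.
$$
We have $c^<_{x\sigma}=\sqrt W\,c(\phi_{x\sigma})$ with unit vectors
$\phi_{x\sigma}\in\hh$. Their overlaps are
$$
\langle\phi_{x\sigma}|\phi_{y\tau}\rangle=\delta_{\sigma\tau}\kappa(x-y)\,,\qquad
\kappa(x)=\frac1M\sum_{k\in F(E)}e^{ik\cdot x}\,,
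$$
and
\begin{equation}\label{kappa}
\sum_x|\kappa(x)|^2=\frac1W\,,\qquad\sum_x|\kappa(x)|^4=\frac{\theta_L(E)}W\,.
\end{equation}

We also regard $\hh$ as a real Hilbert space of dimension $4M$, with
scalar product $(f,g)={\rm Re}\,\langle f|g\rangle$. The self-adjoint
operators $b(f)=c(f)+c^\dagger(f)$ are real linear in $f$ and satisfy
$$
\{b(f),b(g)\}=2(f,g)\,,\qquad\|b(f)\|=\|f\|\,,\qquad c(f)=\tfrac12\big(b(f)+ib(if)\big)\,.
$$
Let $e_{x1},\dots,e_{x4}$ denote the vectors
$\phi_{x\up},i\phi_{x\up},\phi_{x\dn},i\phi_{x\dn}$, and put
$b_{xi}=b(e_{xi})$. For fixed $x$ these four vectors are orthonormal.
Moreover,
\begin{equation}\label{frame}
|(e_{xi},e_{yj})|\leq|\kappa(x-y)|\,,\qquad
\sum_{x,i}(f,e_{xi})^2=\frac{\|f\|^2}W\quad(f\in\hh)\,.
\end{equation}
For each of the $6L^d$ triples $p=(x,i,j)$ with $i<j$, the operator
$X_p=ib_{xi}b_{xj}$ is self-adjoint and unitary. For a normalized vector
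$\Phi$ in Fock space, define
$$
\Cov_\Phi(A,B)=\tfrac12\langle\{A,B\}\rangle_\Phi-\langle A\rangle_\Phi\langle B\rangle_\Phi\,,
$$
$$
R_\Phi(x,y)^2=\sum_{i<j,\ i'<j'}\Cov_\Phi\big(X_{(x,i,j)},X_{(y,i',j')}\big)^2\,.
$$
Finally, $\gamma_\Phi$ is the one-particle density matrix of $\Phi$
{\it compressed to} $\hh$. It satisfies $0\leq\gamma_\Phi\leq1$, and
$\gamma_\Phi(x)_{\sigma\tau}=\langle c^{<\dagger}_{x\tau}c^<_{x\sigma}\rangle_\Phi$.

\subsection{Non-interacting Fermions}

Assumption (A) implies
\begin{equation}\label{doubling}
I(\lambda E)\leq C\lambda^\alpha I(E)\qquad\mbox{for all }E>0\,,\ \lambda\geq1\,.
\end{equation}
It also implies that, for fixed $\lambda>0$ and $\rho\to0$,
\begin{equation}\label{free}
\ep(\rho)\sim\frac\alpha{1+\alpha}\,\rho\mu\,,\qquad
\frac{\ep(\lambda\rho)}{\ep(\rho)}\to\lambda^{1+1/\alpha}\,.
\end{equation}
In particular,
\begin{equation}\label{trivial}
e(\rho,U)\geq e(\rho,0)=2\ep(\rho/2)\sim2^{-1/\alpha}\ep(\rho)\,.
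\end{equation}

We shall use the following elementary bound. If $\gamma\geq0$ and $\Pi$
is an orthogonal projection, then
$\gamma-\Pi\gamma\Pi=(1-\Pi)\gamma+\Pi\gamma(1-\Pi)$, and Schwarz's
inequality gives
\begin{equation}\label{gentle}
\|\gamma-\Pi\gamma\Pi\|_1\leq2\,(\Tr\gamma)^{1/2}\,\big(\Tr(1-\Pi)\gamma\big)^{1/2}\,.
\end{equation}

\subsection{Examples}\label{sec:ex}

In this subsection we deduce Corollary~\ref{cor1} from
Theorem~\ref{thm1} and (\ref{free}).

\medskip\noindent{\it Curved hypersurfaces.}
Let $d\geq2$. Suppose that $\Sigma=\eps^{-1}(0)$ is a compact analytic
hypersurface, that the second normal derivative of $\eps$ is positive on
$\Sigma$, and that no component of $\Sigma$ is flat. Then $\eps$ is
comparable to the squared distance from $\Sigma$, and (A) holds with
$\alpha=1/2$ and $m=0$.

To verify (B), let $\bar k_i$ be the point of $\Sigma$ closest to $k_i$.
The event in (\ref{theta}) implies
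$\eps(\bar k_1+\bar k_2-\bar k_3)\leq CE$, and the $\bar k_i$ have
bounded densities with respect to surface measure. Every component of
$\Sigma^3$ contains a point at which the tangent planes at $\bar k_1$
and $\bar k_2$ differ. There the map to $\bar k_1+\bar k_2-\bar k_3$ is
a submersion. Hence the analytic function
$\eps(\bar k_1+\bar k_2-\bar k_3)$ does not vanish identically on any
component. Its zero set then has measure zero, and (B) follows.

\medskip\noindent{\it The fcc lattice.}
Let $g(k)=\sum_i\cos k_i$ and $\Sigma=\{g=0\}$. The critical values of
$g$ are odd integers, so $\nabla g\neq0$ on $\Sigma$. Along a plane, the
coordinates $k_i$ are affine functions whose linear parts span a
two-dimensional space. One of these linear parts is non-zero and differs
from the other two even up to sign, so its cosine cannot be cancelled.
Thus $\Sigma$ contains no plane, and the previous paragraph applies. The
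distribution of $g$ has density ${\cal N}$ at $0$. Therefore
$I(E)\sim2{\cal N}\sqrt{E/2t}$ and $\mu\sim t\rho^2/(2{\cal N}^2)$, which
gives the stated energy.

For (\ref{adm}), we first note that $\Sigma+q\subset\Sigma$ only if $q$
is a reciprocal lattice vector. Indeed, inserting the line
$(\pi/2,s,\pi+s)\in\Sigma$ gives $\sin q_1=0$ and $q_2=q_3$ modulo
$2\pi$. By symmetry, $q$ equals $0$ or $(\pi,\pi,\pi)$ modulo $2\pi\Z^3$.

Write $F=\{|g|\leq w\}$, where $w$ is comparable to $\rho$. Suppose that
$|F\setminus(F+q)|=o(w)$ along a sequence with $w\to0$ and
$|q|\geq\eta w$. Any limit point $q_0$ of $q$ satisfies
$\Sigma-q_0\subset\Sigma$. We may therefore assume that $q\to0$ and
$q/|q|\to v$. There is a point of $\Sigma$ where $v\cdot\nabla g\neq0$,
since otherwise $\Sigma$ would be invariant under all translations along
$v$. Near this point $g(k-q)-g(k)$ has a fixed sign and modulus at least
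$c\eta w$. Thus a fixed fraction of $F$ lies outside $F+q$, a
contradiction. Hence $\ell\sim A/\rho$ is admissible.

\medskip\noindent{\it The square lattice.}
Here $F(E)=\{|\sin(k_1/2)\sin(k_2/2)|\leq w\}$ with $w=\sqrt{E/8t}$, and
$I(E)\sim4\pi^{-2}w|\ln w|$. This gives (A) and
$\mu\sim\pi^4t\rho^2/(2(\ln\rho)^2)$, hence the stated energy.

The set $F(E)$ lies in $\{|k_1k_2|\leq\pi^2w\}$. It is therefore covered
by $O(|\ln w|)$ of the rectangles
$$
A_j=\{|k_1|\leq2^{-j}\pi\,,\ |k_2|\leq2^{j+1}\pi w\}\,,\qquad j=0,1,\dots
$$
We have $|A_j|\leq2w$ and
$\|1_{A_i}*1_{A_j}\|_{L^\infty}\leq2^{1-|i-j|}w$, so that
$\|1_{A_i}*1_{A_j}\|_{L^2}^2\leq C2^{-|i-j|}w^3$. By the triangle
inequality,
$$
\theta(E)\,I(E)^3=\|1_{F(E)}*1_{F(E)}\|_{L^2}^2\leq Cw^3|\ln w|^2\,.
$$
Thus $\theta(E)\leq C/|\ln w|$, which proves (B).

Finally, let $E=\mu$ and $|q|\geq\eta\rho^\beta$ with $\beta<1$, say
$|q_1|\geq\eta\rho^\beta/2$. Put $r=2\pi^2w/|q_1|$. For small $\rho$ we
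have $r\leq\rho^{(1-\beta)/2}$. If $k\in F$ and $|k_2|\geq r$, then
$|k_1|\leq|q_1|/2$, and $k-q\in F$ is possible only if
$|k_2-q_2|\leq r$. The part of $F$ with $|k_2|\geq r$ has measure at
least $cw|\ln r|\geq c(1-\beta)\rho$. Its intersection with
$\{|k_2-q_2|\leq r\}$ has measure at most $Cw=o(\rho)$. This proves
(\ref{adm}).

\section{Auxiliary Lemmas}\label{sec:lem}

The results of this section hold for any band, any $L$, and any cutoff
$E>0$ with $M>0$.

\subsection{Lemma One}

The first lemma is our counterpart of \cite[Lemma~1]{SY}. There the
kinetic energy of a particle is shared among its partners by keeping
only partners that are well separated. Here the Pauli principle serves
this purpose. Let
\begin{equation}\label{defG}
G=8\sum_{j\geq1}\frac{I_L(2^jE)}{2^jE}\,.
\end{equation}

\begin{lem}\label{lem1}
For all $r\in\Lambda$ and all spins $\sigma,\tau$,
\begin{equation}\label{pair}
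\sum_x\big|c_{x+r,\tau}c_{x\sigma}-c^<_{x+r,\tau}c^<_{x\sigma}\big|^2\leq G\,T_>\,.
\end{equation}
Moreover, for $0<U\leq\infty$,
\begin{equation}\label{dyson}
T_>+UD\geq\frac1{U^{-1}+G}\,D_<\,.
\end{equation}
\end{lem}

\begin{proof}
Let $c^j_{x\sigma}$ be the part of $c_{x\sigma}$ with momenta in
$F(2^jE)$, and let $\chi^j_{x\sigma}=c^j_{x\sigma}-c^{j-1}_{x\sigma}$.
Then $c^0_{x\sigma}=c^<_{x\sigma}$, and $c^j_{x\sigma}=c_{x\sigma}$ for
large $j$. With $y=x+r$, telescoping gives
$$
c_{y\tau}c_{x\sigma}-c^<_{y\tau}c^<_{x\sigma}
=\sum_{j\geq1}\big(c^j_{y\tau}\chi^j_{x\sigma}-c^{j-1}_{x\sigma}\chi^j_{y\tau}\big)\,.
$$
The anticommutation relations give $\|c^j_{x\sigma}\|^2=I_L(2^jE)$. For
any vector $\Psi$ we also have
$\sum_x\|\chi^j_{x\sigma}\Psi\|^2\leq N_j$, where $N_j$ is the
expectation of the number of electrons with
$2^{j-1}E<\eps(k)\leq2^jE$. By the triangle and Schwarz inequalities,
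the expectation of the left side of (\ref{pair}) is at most
$$
\Big(2\sum_{j\geq1}I_L(2^jE)^{1/2}N_j^{1/2}\Big)^2
\leq4\sum_{j\geq1}\frac{I_L(2^jE)}{2^{j-1}E}\ \sum_{j\geq1}2^{j-1}EN_j
\leq G\langle T_>\rangle_\Psi\,.
$$
This proves (\ref{pair}). Taking $r=0$ and opposite spins, and using
Schwarz's inequality once more, we obtain
$$
\langle D_<\rangle_\Psi^{1/2}\leq\langle D\rangle_\Psi^{1/2}+G^{1/2}\langle T_>\rangle_\Psi^{1/2}
\leq(U^{-1}+G)^{1/2}\langle UD+T_>\rangle_\Psi^{1/2}\,.\qedhere
$$
\end{proof}

\subsection{Lemma Two}

The second lemma shows that every state is close to a mixture of states
with small correlations between different sites. All random variables
below take finitely many values, and $\E$ denotes their expectation.

\begin{lem}\label{lem2}
Let $\Psi$ be a normalized $N$-electron vector, and let $0<\delta\leq1$.
There is a random normalized vector $\Phi$ in Fock space with the
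following properties.
\begin{itemize}
\item[(i)] $\Phi$ has no component with more than $N+2\delta M$
particles.
\item[(ii)] If $A$ is a product of at most four creation or annihilation
operators of unit vectors in $\hh$, then
$|\E\langle A\rangle_\Phi-\langle A\rangle_\Psi|\leq4\sqrt\delta$.
\item[(iii)] $\E\sum_{x,y}R_\Phi(x,y)^2\leq144\,L^d/(\delta W)$.
\end{itemize}
\end{lem}

\begin{proof}
Set $\Phi_0=\Psi$. Given $\Phi_n$, choose a triple $p$ uniformly at
random, independently of the past, and measure $X_p$. That is, for
$s=\pm1$, let $\Phi_{n+1}$ be the normalization of
$\frac12(1+sX_p)\Phi_n$ with probability
$\|\frac12(1+sX_p)\Phi_n\|^2$. We show that (i) and (ii) hold for all
$\Phi_n$ with $n\leq\delta M$, and that (iii) holds for at least one of
them. Property (i) is clear, since $X_p$ raises the particle number by
at most two.

For $p=(x,i,j)$, let $\pi_p$ be the real orthogonal projection onto the
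plane spanned by $e_{xi}$ and $e_{xj}$. Then
$$
X_p\,b(f)\,X_p=b\big((1-2\pi_p)f\big)\,.
$$
By (\ref{frame}), the average of $\pi_p$ over $p$ is $1/(2M)$ times the
identity. Averaging over the outcome $s$ replaces an observable $A$ by
$\frac12(A+X_pAX_p)$. Consequently,
$$
\E\langle A\rangle_{\Phi_n}=\E\langle V^\dagger AV\rangle_\Psi\,,
$$
where $V$ is a product of $n$ independent unitaries, each equal to $1$
with probability $1/2$ and to a uniformly chosen $X_p$ otherwise. We have
$V^\dagger b(f)V=b(Of)$ with a random orthogonal map $O$, and
$\E\,O=(1-1/(2M))^n$. For a unit vector $f$ it follows that
$$
\E\|Of-f\|^2=2-2\big(1-1/(2M)\big)^n\leq n/M\leq\delta\,.
$$
Hence $\E\|V^\dagger c(f)V-c(f)\|\leq\sqrt\delta$. Changing one factor of
$A$ at a time gives (ii).

For (iii), let $\Gamma_n$ be the real antisymmetric operator on $\hh$
defined by
$$
(f,\Gamma_ng)=\langle B(f,g)\rangle_{\Phi_n}\,,\qquad B(f,g)=\tfrac i2[b(f),b(g)]\,.
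$$
Its norm is at most $1$, so $\|\Gamma_n\|_2^2\leq4M$. Define $Z_{n,p}$ by
$$
(f,Z_{n,p}\,g)=\Cov_{\Phi_n}\big(X_p,B(f,g)\big)\,.
$$
Fix $\Phi_n$ and $p$, and let $\E_s$ be the average over the outcome.
Then
$$
\bar\Gamma\equiv\E_s\Gamma_{n+1}=\pi_p\Gamma_n\pi_p+(1-\pi_p)\Gamma_n(1-\pi_p)\,.
$$
Since $\pi_p$ has rank two,
\begin{equation}\label{pinch}
\|\Gamma_n\|_2^2-\|\bar\Gamma\|_2^2=\|\Gamma_n-\bar\Gamma\|_2^2\leq4\,.
\end{equation}
Furthermore, $\E_s\,s=\langle X_p\rangle_{\Phi_n}$ and
$\E_s\,s\langle A\rangle_{\Phi_{n+1}}=\frac12\langle\{X_p,A\}\rangle_{\Phi_n}$.
Therefore
$$
Z_{n,p}=\E_s\big[s(\Gamma_{n+1}-\bar\Gamma)\big]+\langle X_p\rangle_{\Phi_n}(\bar\Gamma-\Gamma_n)\,.
$$
Together with (\ref{pinch}), this gives
$$
\|Z_{n,p}\|_2^2\leq2\,\E_s\|\Gamma_{n+1}-\bar\Gamma\|_2^2+8
\leq2\big(\E_s\|\Gamma_{n+1}\|_2^2-\|\Gamma_n\|_2^2\big)+16\,.
$$
We take expectations and average over the integers $0\leq n\leq\delta M$.
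The right side telescopes. Hence for one such $n$
$$
\E\,\frac1{6L^d}\sum_p\|Z_{n,p}\|_2^2\leq\frac8\delta+16\leq\frac{24}\delta\,.
$$
Finally, Bessel's inequality and (\ref{frame}) imply
$$
\sum_{p'}\Cov_{\Phi_n}(X_p,X_{p'})^2\leq\sum_{y,j}\|Z_{n,p}\,e_{yj}\|^2=\frac{\|Z_{n,p}\|_2^2}W\,.
$$
Summing over $p$ proves (iii).
\end{proof}

\subsection{Lemma Three}

Let $\Phi$ be any normalized vector, and write
$\langle\cdot\rangle=\langle\cdot\rangle_\Phi$. The failure of Wick's
rule at the site $x$ is measured by the real number
$\Delta_x=\langle b_{x1}Y_x\rangle$, where
$$
Y_x=b_{x2}b_{x3}b_{x4}-\langle b_{x3}b_{x4}\rangle b_{x2}
+\langle b_{x2}b_{x4}\rangle b_{x3}-\langle b_{x2}b_{x3}\rangle b_{x4}\,.
$$
With $a_\sigma=c(\phi_{x\sigma})$ we have
$a_\up^\dagger a_\dn^\dagger a_\dn a_\up=\frac14(1+ib_{x1}b_{x2})(1+ib_{x3}b_{x4})$.
The expectation of this operator therefore differs from its Wick value
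by $-\Delta_x/4$. Explicitly,
\begin{equation}\label{wick}
\langle a_\up^\dagger a_\dn^\dagger a_\dn a_\up\rangle
=W^{-2}\det\gamma_\Phi(x)+|\langle a_\dn a_\up\rangle|^2-\tfrac14\Delta_x\,.
\end{equation}

\begin{lem}\label{lem3}
With a universal constant $C$,
\begin{equation}\label{defect}
\Big(\frac1{L^d}\sum_x|\Delta_x|\Big)^2\leq C\,\theta_L(E)^{1/2}
\bigg[1+\Big(\frac W{L^d}\sum_{x,y}R_\Phi(x,y)^2\Big)^{1/2}\bigg]\,.
\end{equation}
\end{lem}

\begin{proof}
Let $s_x$ be the sign of $\Delta_x$, and let $f_1,\dots,f_{4M}$ be an
orthonormal basis of the real space $\hh$. Put
$Y^{(n)}=\sum_xs_x(f_n,e_{x1})Y_x$. Then
$$
\sum_x|\Delta_x|=\sum_n\langle b(f_n)Y^{(n)}\rangle\,.
$$
The numbers $\langle b_{xi}b_{xj}\rangle$ with $i\neq j$ are imaginary,
so $Y_x^\dagger=-Y_x$ and $|Y^{(n)}|^2=-\frac12\{Y^{(n)},Y^{(n)}\}$.
Schwarz's inequality, $b(f_n)^2=1$ and (\ref{frame}) give
\begin{equation}\label{cs}
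\Big(\sum_x|\Delta_x|\Big)^2\leq4M\sum_n\langle|Y^{(n)}|^2\rangle
\leq2M\sum_{x,y}|\kappa(x-y)|\,\big|\langle\{Y_x,Y_y\}\rangle\big|\,.
\end{equation}

To compute the anticommutator, introduce the centered operators
\begin{align*}
Y_{x,2}&=b_{x3}b_{x4}-\langle b_{x3}b_{x4}\rangle\,,\\
Y_{x,3}&=-b_{x2}b_{x4}+\langle b_{x2}b_{x4}\rangle\,,\\
Y_{x,4}&=b_{x2}b_{x3}-\langle b_{x2}b_{x3}\rangle\,.
\end{align*}
The anticommutation relations imply
$$
\{b_{xi},Y_y\}=2\sum_{j=2}^4(e_{xi},e_{yj})\,Y_{y,j}\,,\qquad
\|[b_{xi},Y_{y,j}]\|\leq4|\kappa(x-y)|\,.
$$
For arbitrary operators one has the identity
$$
\{b_2b_3b_4,Y\}=b_2b_3\{b_4,Y\}-b_2\{b_3,Y\}b_4+\{b_2,Y\}b_3b_4\,.
$$
We apply it to the cubic part of $Y_x$, move the factors $Y_{y,j}$ to the
right, and add the contribution of the linear part of $Y_x$. The result
is
$$
\{Y_x,Y_y\}=2\sum_{i,j=2}^4(e_{xi},e_{yj})\,Y_{x,i}Y_{y,j}+O\big(|\kappa(x-y)|^2\big)
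$$
in operator norm. The commutator of $Y_{x,i}$ and $Y_{y,j}$ is
$O(|\kappa(x-y)|)$. The expectation of their symmetrized product is, up
to sign, one of the covariances in $R_\Phi(x,y)$. Hence
$$
\big|\langle\{Y_x,Y_y\}\rangle\big|\leq C|\kappa(x-y)|\,R_\Phi(x,y)+C|\kappa(x-y)|^2\,.
$$
We insert this in (\ref{cs}). By (\ref{kappa}) and Schwarz's inequality,
$\sum_x|\kappa(x)|^3\leq\theta_L(E)^{1/2}/W$ and
$$
\sum_{x,y}|\kappa(x-y)|^2R_\Phi(x,y)
\leq\Big(\frac{L^d\theta_L(E)}W\Big)^{1/2}\Big(\sum_{x,y}R_\Phi(x,y)^2\Big)^{1/2}.
$$
Since $M=WL^d$, this proves (\ref{defect}).
\end{proof}

The pairing term in (\ref{wick}) is non-negative. Combining (\ref{wick})
with Lemma~\ref{lem2}(ii), (iii), Lemma~\ref{lem3} and Jensen's
inequality, we obtain the following.

\begin{cor}\label{cor2}
The random vector $\Phi$ of Lemma~\ref{lem2} satisfies
\begin{equation}\label{det}
\E\sum_x\det\gamma_\Phi(x)\leq\langle D_<\rangle_\Psi
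+CW^2L^d\Big(\delta^{1/2}+\big(\theta_L(E)/\delta\big)^{1/4}\Big)\,.
\end{equation}
For $\delta=\theta_L(E)^{1/3}$ the last term is at most
$CW^2L^d\,\theta_L(E)^{1/6}$.
\end{cor}

\section{Proof of Theorem~\ref{thm1}}\label{sec:p1}

From now on the limit $L\to\infty$ is taken with all other parameters
fixed, and terms that vanish in this limit relative to the volume are
omitted. Let $\Psi$ be a ground state of $H$, so that
\begin{equation}\label{apriori}
\langle H\rangle_\Psi\leq L^d\ep(\rho)\leq\mu N\,.
\end{equation}
We choose $E=K\mu$ with $K\geq1$. Since $\alpha<1$, (\ref{doubling}) and
(\ref{defG}) give
\begin{equation}\label{WG}
\rho\leq W\leq CK^\alpha\rho\,,\qquad G\leq CK^{\alpha-1}\rho/\mu\,.
\end{equation}
Write $\theta=\theta(K\mu)$. Let $\Phi$ be the random vector of
Lemma~\ref{lem2} with $\delta=\theta^{1/3}$, and let
$\gamma=\gamma_\Phi$.

\medskip\noindent{\it Proof of (b).}
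Since $I(\mu)=\rho$, we have the identity
\begin{align}\nonumber
\langle H\rangle_\Psi-L^d\ep(\rho)
&=\sum_{k\notin F}(\eps(k)-\mu)\langle n_k\rangle_\Psi
+\sum_{k\in F}(\mu-\eps(k))\big(1-\langle n_k\rangle_\Psi\big)\\
&\quad+U\langle D\rangle_\Psi\,.\label{ident}
\end{align}
The only negative terms come from momenta $k\in F$ that are occupied
more than once. By (\ref{free}), it therefore suffices to prove that
\begin{equation}\label{excess}
\sum_{k\in F}\big[\langle n_k\rangle_\Psi-1\big]_+\leq C\zeta N\,.
\end{equation}
Let $\zeta_K$ be the quantity under the infimum in (\ref{zeta}). We
prove (\ref{excess}) with $\zeta_K$ in place of $\zeta$. We may assume
$\zeta_K\leq1$, since the left side is at most $N$. Then
$\Tr\gamma\leq N+2\delta M\leq CN$, by Lemma~\ref{lem2}(i) and
(\ref{WG}).

From (\ref{dyson}), (\ref{apriori}) and (\ref{WG}) we get
$$
\langle D_<\rangle_\Psi\leq(U^{-1}+G)\,\mu N\leq C\big(u^{-1}+K^{\alpha-1}\big)\rho N\,.
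$$
Corollary~\ref{cor2} then yields
$\E\sum_x\det\gamma(x)\leq C\zeta_K^4\,\rho N$.

Let $\Pi(x)$ be the rank one projection in $\C^2$ onto an eigenvector for
the larger eigenvalue of $\gamma(x)$. Let $\Pi$ be the corresponding
multiplication operator on $\ell^2(\Lambda)\otimes\C^2$. The smaller
eigenvalue of $\gamma(x)$ is at most $(\det\gamma(x))^{1/2}$, and hence
\begin{equation}\label{minority}
\E\,\Tr(1-\Pi)\gamma\leq\Big(L^d\,\E\sum_x\det\gamma(x)\Big)^{1/2}\leq C\zeta_K^2N\,.
\end{equation}

Let $J$ be the set of momenta $k\in F$ with $\langle n_k\rangle_\Psi>1$.
Let $P_J$ project onto the plane waves with these momenta and both spins.
The diagonal blocks of $P_J$ equal $\#J/L^d$ times the unit matrix, so
$\Tr P_J\Pi=\#J$. Using $\gamma\leq1$, (\ref{gentle}) and
(\ref{minority}), we find
$$
\E\,\Tr P_J\gamma\leq\#J+\E\|\gamma-\Pi\gamma\Pi\|_1\leq\#J+C\zeta_KN\,.
$$
On the other hand, Lemma~\ref{lem2}(ii) and $\#J\leq N$ give
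$$
\sum_{k\in J}\langle n_k\rangle_\Psi\leq\E\,\Tr P_J\gamma+8\sqrt\delta\,N\,.
$$
Since $\sqrt\delta\leq\zeta_K$, this proves (\ref{excess}) and
(\ref{main}). If $u\to\infty$, then $\zeta\to0$ by (B), as one sees by
taking first $\rho\to0$ and then $K\to\infty$.

\medskip\noindent{\it Proof of (a).}
Fix $u_0\geq1$. For $u\geq u_0$, part (b) and $e^\HF\leq\ep$ show that
$$
\limsup_{\rho\to0}\ \sup_{u\geq u_0}\ \frac{e^\HF-e}{\rho\mu}\leq Cu_0^{-1/4}\,.
$$
In view of (\ref{free}) and (\ref{trivial}), it remains to show that
$e^\HF-e=o(\rho\mu)$ uniformly in $u\leq u_0$.

By (\ref{dyson}), $T_<+UD_<\leq(1+UG)H$, and
$UG\leq Cu_0K^{\alpha-1}$. Lemma~\ref{lem2}(ii) gives
$\E\,\Tr\eps\gamma\leq\langle T_<\rangle_\Psi+8\sqrt\delta\,EM$. Together
with Corollary~\ref{cor2} and (\ref{WG}), this implies
\begin{equation}\label{hfup}
\E\,{\cal E}(\gamma)\leq E_0(N,L)+Cu_0\,\xi\,\mu N\,,\qquad\xi=K^{\alpha-1}+K^2\theta^{1/6}\,.
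\end{equation}

We still have to correct the trace of $\gamma$. By (\ref{apriori}), the
expected number of electrons outside $F(E)$ in the state $\Psi$ is at
most $N/K$. Hence $\E\,\Tr\gamma\geq N-N/K-8\sqrt\delta M$. Since
$\Tr\gamma\leq N+2\delta M$ always, it follows that
\begin{equation}\label{deficit}
\E\,[N-\Tr\gamma]_+\leq N/K+10\sqrt\delta M\leq C\xi N\,.
\end{equation}
If $\Tr\gamma\geq N$, we multiply $\gamma$ by $N/\Tr\gamma$, which does
not increase ${\cal E}$. Otherwise we replace $\gamma$ by
$(1-s)\gamma+sP$, where $P$ projects onto the plane waves with the $N$
lowest momenta and both spins, and
$$
s=\frac{N-\Tr\gamma}{2N-\Tr\gamma}\leq\frac{N-\Tr\gamma}N\,.
$$
The new operator lies between $0$ and $1$ and has trace $N$. The kinetic
energy increases by at most $2s\mu N$. Moreover,
$$
\det\big((1-s)\gamma(x)+s\rho\big)\leq\det\gamma(x)+s\rho\,\tr\gamma(x)+s^2\rho^2\,,
$$
so the interaction energy increases by at most
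$2sU\rho N\leq2su_0\mu N$. By (\ref{hfup}) and (\ref{deficit}),
$$
e^\HF(\rho,U)-e(\rho,U)\leq Cu_0\,\xi\,\rho\mu\,.
$$
Taking $\rho\to0$, then $K\to\infty$, and finally $u_0\to\infty$ proves
(a).

\medskip\noindent{\it Proof of (c).}
The unpolarized Fermi sea as a trial state gives
$$
e(\rho,U)\leq2\ep(\rho/2)+\tfrac14u\rho\mu\,.
$$
With (\ref{trivial}), this proves the claim on the energy. A ground state
of total spin $sN/2$ belongs to a multiplet containing a state with spin
densities $\rho(1\pm s)/2$. Its kinetic energy per site is at least
$$
\ep\big(\rho(1+s)/2\big)+\ep\big(\rho(1-s)/2\big)\,.
$$
By (\ref{free}) and the strict convexity of $\lambda^{1+1/\alpha}$, this
is compatible with the upper bound only if $s\to0$. \qed

\section{Proof of Theorem~\ref{thm2}}\label{sec:p2}

{\it Proof of (c).}
Comparison with the polarized Fermi sea shows that a ground state of
$H-hS_\Lambda^3$ satisfies
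$$
h\big(N/2-\langle S_\Lambda^3\rangle\big)\leq L^d\ep(\rho)-E_0(N,L)\leq C\zeta\mu N\,.
$$
This is the claim.

\medskip\noindent{\it Proof of (a).}
Let $\Psi$ be a ground state of $H$. The left side of (\ref{ident}) is
non-positive, so (\ref{excess}) implies
\begin{equation}\label{small}
\sum_k|\eps(k)-\mu|\,\big|\langle n_k\rangle_\Psi-1_F(k)\big|+U\langle D\rangle_\Psi\leq C\zeta\mu N\,.
\end{equation}
For $0<\eta<1$, the momenta with $|\eps(k)-\mu|>\eta\mu$ therefore
contribute at most $C\zeta N/\eta$ to the sum in (a). By (A), there are
at most $(C\eta+o(1))N$ other momenta, and each contributes at most $2$.
Since $\zeta\to0$ and $\eta$ is arbitrary, (a) follows.

\medskip\noindent{\it Proof of (b).}
We apply the lemmas again, this time with $E=2\mu$. Then
$\rho\leq W\leq C\rho$ and $U^{-1}+G\leq C\rho/\mu$. By (\ref{small}),
$\langle T_>+UD\rangle_\Psi=o(\mu N)$, and Lemma~\ref{lem1} gives
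\begin{equation}\label{second}
G\langle T_>\rangle_\Psi=o(\rho N)\,,\qquad\langle D_<\rangle_\Psi=o(\rho N)\,.
\end{equation}
Let $\Phi$ be the random vector of Lemma~\ref{lem2}, now with $\delta$
independent of $\rho$. Define $\gamma$ and $\Pi$ as before. For the rest
of the proof, $o(\cdot)$ refers to the limits $L\to\infty$, $\rho\to0$
and $\delta\to0$, in this order.

We first identify $\gamma$. Let $P=P_F$ project onto the plane waves with
momenta in $F$ and both spins. Part (a) and Lemma~\ref{lem2}(ii) give
$$
\E\,\Tr\gamma=N+o(N)\,,\qquad\E\,\Tr(1-P)\gamma=o(N)\,.
$$
As in (\ref{minority}), Corollary~\ref{cor2} and (\ref{second}) give
$\E\,\Tr(1-\Pi)\gamma=o(N)$. Two applications of (\ref{gentle}) show that
$\E\|\gamma-\Pi P\gamma P\Pi\|_1=o(N)$. Since
$\Pi P\gamma P\Pi\leq\Pi P\Pi$ and $\Tr\Pi P\Pi=N$, we conclude that
\begin{equation}\label{close}
\E\|\gamma-\Pi P\Pi\|_1=o(N)\,.
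\end{equation}
Taking diagonal blocks,
\begin{equation}\label{diag}
\E\sum_x\|\gamma(x)-\rho\,\Pi(x)\|=o(N)\,.
\end{equation}

Next we show that $\Pi(x)$ varies slowly. Let
$\widehat\Pi(q)=L^{-d}\sum_xe^{-iq\cdot x}\Pi(x)$, so that
$\sum_q\|\widehat\Pi(q)\|_2^2=1$. By (\ref{close}),
$$
\E\sum_q\|\widehat\Pi(q)\|_2^2\ \#\{k\in F:k+q\notin F\}=\E\,\Tr(1-P)\Pi P\Pi=o(N)\,.
$$
As $L\to\infty$, $L^{-d}$ times the cardinality on the left converges to
$|F\setminus(F-q)|$, uniformly in $q$. Admissibility of $\ell$ therefore
implies $\E\sum_{|q|\geq\eta/\ell}\|\widehat\Pi(q)\|_2^2=o(1)$ for every
$\eta>0$. Let ${\rm Av}$ denote the average over all cubes $Q$ of side
$\ell$ and over $x,y\in Q$. By Parseval's identity,
$\E\,{\rm Av}\,\|\Pi(x)-\Pi(y)\|_2^2\leq C\eta^2+o(1)$. Since $\eta$ is
arbitrary,
\begin{equation}\label{slow}
\E\,{\rm Av}\,\|\Pi(x)-\Pi(y)\|_2^2=o(1)\,.
\end{equation}

Finally, let $\varrho(x,y)$ be the matrix on $\C^2\otimes\C^2$ with
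entries
$$
\varrho(x,y)_{\sigma\tau,\sigma'\tau'}
=\langle c^\dagger_{x\sigma'}c^\dagger_{y\tau'}c_{y\tau}c_{x\sigma}\rangle_\Psi\,.
$$
We evaluate ${\rm Av}\,\varrho$ in three steps, each with an error
$o(\rho^2)$. First we replace every $c$ by $c^<$, using (\ref{pair}),
(\ref{second}) and $\|c^<_{y\tau}c^<_{x\sigma}\|\leq W$. Then we replace
$\langle\cdot\rangle_\Psi$ by $\E\langle\cdot\rangle_\Phi$, using
Lemma~\ref{lem2}(ii).

For the third step, note that $W^{-1}c^{<\dagger}_{x\sigma'}c^<_{x\sigma}$
is a linear combination of $1$ and the six operators $X_p$ at $x$. The
resulting matrix thus differs from
$\E\,{\rm Av}\,\gamma(x)\otimes\gamma(y)$ by at most
$$
CW^2\,\E\,{\rm Av}\,\big(|\kappa(x-y)|+R_\Phi(x,y)\big)\leq CW^2(\delta W\ell^d)^{-1/2}=o(\rho^2)\,.
$$
Here we used (\ref{kappa}), Lemma~\ref{lem2}(iii), Schwarz's inequality,
and the fact that ${\rm Av}$ gives each pair $(x,y)$ a weight of at most
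$(L\ell)^{-d}$. Since $\|\gamma(x)\|\leq W$, it follows from
(\ref{diag}) and (\ref{slow}) that
\begin{equation}\label{final}
{\rm Av}\,\varrho(x,y)=\rho^2\,\E\,{\rm Av}\,\Pi(x)\otimes\Pi(x)+o(\rho^2)\,.
\end{equation}

With $\sigma^i$ the Pauli matrices, normal ordering gives
\begin{align*}
\langle N_Q^2\rangle_\Psi&=\langle N_Q\rangle_\Psi+\sum_{x,y\in Q}\tr\varrho(x,y)\,,\\
\langle{\bf S}_Q^2\rangle_\Psi&=\frac34\langle N_Q\rangle_\Psi
+\frac14\sum_{x,y\in Q}\sum_{i=1}^3\tr\big[(\sigma^i\otimes\sigma^i)\varrho(x,y)\big]\,.
\end{align*}
For a rank one projection, $\tr\Pi(x)=1$ and
$\sum_i(\tr\sigma^i\Pi(x))^2=1$. The average of
$\langle N_Q\rangle_\Psi$ is $\rho\ell^d=o((\rho\ell^d)^2)$. Inserting
(\ref{final}) therefore proves (b). \qed

\end{document}
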